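\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\tOm}{\widetilde{\Omega}}
\DeclareMathOperator{\Hom}{Hom}
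\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{The range of symmetry for rings of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a commutative $k$-algebra $R$ symmetric if its ring of differential operators has an anti-automorphism fixing $R$. Quinlan-Gallego proved that Gorenstein local or graded algebras are symmetric under any one of four finiteness hypotheses. We study what happens without them. In characteristic zero, all Noetherian local algebras with a given normal completion $T$ are symmetric if and only if the residue field has finite transcendence degree and $T$ is either $\QQ$-factorial or a $\QQ$-Gorenstein surface singularity with algebraic residue field. In particular, an excellent three-dimensional ordinary double point need not be symmetric. We also extend all four cases of the original theorem to quasi-Gorenstein rings, and we characterize symmetry for $F$-finite $S_2$ local domains that are geometrically unibranch in codimension one.
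\end{abstract}

\section{Introduction}

Let $R$ be a commutative algebra over a field $k$, and let $D_{R|k}$ be Grothendieck's ring of $k$-linear differential operators on $R$. For a polynomial ring, integration by parts identifies $D_{R|k}$ with its opposite, and this lets one pass between left and right modules. We call $R$ \emph{symmetric} (over $k$) if there is a ring isomorphism $D_{R|k}\cong D_{R|k}^{op}$ that fixes $R$ pointwise.

Quinlan-Gallego \cite[Thm.~4.4]{QG} proved that a Gorenstein algebra $R$ is symmetric in four situations: $R$ is a normal local domain essentially of finite type in characteristic zero; $k$ is perfect of positive characteristic and $R$ is local and $F$-finite; $R$ is complete with coefficient field $k$; or $R$ is finitely generated and positively graded with $R_0=k$. For algebras of finite type over a perfect field, results of this kind go back to Yekutieli \cite[Cor.~4.9]{Yek}. Kr\"ahmer and Mahaman \cite{KM} have since related symmetry to antipodes of Hopf algebroids.

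Each of the four situations imposes a finiteness condition, and it is natural to guess that every Gorenstein local $k$-algebra is symmetric. This paper disproves the guess, even for excellent hypersurface singularities with residue field $k$, and finds the statement that replaces it. In characteristic zero and dimension at least three, the property of a normal singularity that forces symmetry turns out to be $\QQ$-factoriality.

The contents are as follows. Section 2 fixes terminology. Section 3 enlarges each of the four known cases. Recall that a local ring $(R,\fm)$ is quasi-Gorenstein if $H^{\dim R}_\fm(R)$ is an injective hull of the residue field. Such a ring need not be Cohen--Macaulay.

\begin{theorem*}[\ref{thm-qG} and \ref{thm-complete}]
Let $k$ be a commutative ring and $R$ a $k$-algebra. Then $R$ is symmetric if it is a quasi-Gorenstein local ring, with residue field $K$, and one of the following holds:
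\begin{enumerate}[(1)]
\item $R$ is essentially of finite type over $k$, and $k$ is a quotient of a Gorenstein ring;
\item $R$ is $F$-finite;
\item $R$ is complete and $\dim_K\Omega_{K|k}<\infty$.
\end{enumerate}
The same holds for quasi-Gorenstein positively graded algebras of finite type over a field $k=R_0$. If $k$ is a field, $R$ is complete and $K$ is separable over $k$, then the condition $\dim_K\Omega_{K|k}<\infty$ is also necessary.
\end{theorem*}

The existence statement is an application of Saito's induced modules \cite{Sai}. In the finite type case over a perfect field, and in the complete case over a coefficient field, it can also be deduced from \cite{Yek} and \cite{Swi} respectively. See \cite{dJ} for duals of differential operators over a general base.

Section 4 contains the main result. Nothing is assumed in part (a) about how $R$ is presented, nor that $R$ is excellent.

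\begin{theorem*}[\ref{thm-main}]
Let $k$ be a field of characteristic zero and $T$ a complete normal local $k$-algebra with residue field $K$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every Noetherian local $k$-algebra with completion $T$ is symmetric.
\item For every excellent local $k$-algebra $R$ with completion $T$, the rings $D_{R|k}$ and $D_{R|k}^{op}$ are isomorphic.
\item We have $\trdeg_kK<\infty$, and either $\Cl(T)$ is a torsion group, or $\dim T=2$, $K$ is algebraic over $k$ and the canonical class of $T$ is torsion.
\end{enumerate}
\end{theorem*}

For instance, there is an excellent local $\mathbb{C}$-algebra with completion $\mathbb{C}[[x,y,z,w]]/(xy-zw)$ whose ring of differential operators is not isomorphic to its opposite, even abstractly. Such rings are built from three known tools: Jouanolou's foliation without algebraic leaves \cite{Jou}, Heitmann's method for prescribing a completion \cite{Hei}, and an exactness property of the variational bicomplex \cite{And}.

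Section 5 treats positive characteristic, where we obtain a criterion for each individual ring. It includes a converse to Quinlan-Gallego's theorem in codimension one.

\begin{theorem*}[\ref{thm-charp}]
Let $k$ be a perfect field of characteristic $p>0$, and let $R$ be an $F$-finite $S_2$ domain over $k$ that is local or essentially of finite type. Assume that $R$ is geometrically unibranch in codimension one. Then $R$ is symmetric if and only if it is Gorenstein in codimension one and there are classes $c_0,c_1,\dots\in\Cl(R)$ with $c_0=[\omega_R]$ and $c_e=pc_{e+1}$ for all $e$.
\end{theorem*}

Together these results determine, over every perfect field, the normal Gorenstein singularities for which all excellent local rings with that completion are symmetric (Corollary \ref{cor-range}). We do not obtain an analogue of Theorem \ref{thm-main} for non-normal completions, or for non-excellent rings in positive characteristic.

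\section{Background}

Local rings are Noetherian unless stated otherwise. The word ``symmetric'' is used over any commutative base ring $k$.

\subsection{Anti-automorphisms}

A $D_{R|k}$-module structure on an $R$-module is \emph{compatible} if it restricts to the given action of $R$. By \cite[Lemma 4.3]{QG}, $R$ is symmetric if and only if it has a compatible right $D_{R|k}$-module structure. The same lemma shows that an anti-automorphism fixing $R$ preserves the order filtration, and also the level filtration when $k$ is perfect and $R$ is $F$-finite. We therefore omit these conclusions from our statements.

\begin{lemma}\label{lem-shrink}
If $R$ is symmetric over a ring $k_0$ whose image in $R$ lies in the image of $k$, then $R$ is symmetric over $k$.
\end{lemma}
\begin{proof}
The ring $D_{R|k}$ is the centralizer of $k$ in $D_{R|k_0}$, so an anti-automorphism fixing $R$ preserves it.
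\end{proof}

\begin{lemma}\label{lem-abstract}
Let $R$ be a local domain over a field $k$ of characteristic zero. If $D_{R|k}$ has any ring anti-automorphism $\Psi$, then $R$ is symmetric.
\end{lemma}
\begin{proof}
To an operator $\xi$ of order exactly $m$ attach the function $f\mapsto\frac1{m!}[\cdots[\xi,f],\dots,f]$, with $m$ brackets. By polarization it is a nonzero polynomial function on the $\QQ$-vector space $R$, with values in the domain $R$. These functions multiply when operators are composed. Hence order is additive, and the units of $D_{R|k}$ are those of $R$. A local ring is generated by its units, so $\Psi$ restricts to an automorphism $\sigma$ of $R$.

The center $Z$ of $D_{R|k}$ satisfies $k\sq Z\sq R$, $\sigma(Z)=Z$ and $D_{R|k}=D_{R|Z}$. Thus $\xi\mapsto\sigma^{-1}\circ\Psi(\xi)\circ\sigma$ is an anti-automorphism of $D_{R|k}$, and it fixes $R$.
\end{proof}

\subsection{Divergences}

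Let $F\sq\Der_k(R)$ be an $R$-submodule closed under brackets. A \emph{divergence} on $F$ is an additive map $\delta:F\to R$ with $\delta(f\theta)=f\delta(\theta)+\theta(f)$ for $f\in R$ and $\theta\in F$. Two divergences differ by a linear form. The expression
$$\delta([\theta,\eta])-\theta(\delta(\eta))+\eta(\delta(\theta))$$
is alternating and $R$-bilinear, and $\delta$ is \emph{flat} if it vanishes. The relation with right modules is well known \cite{Hue}. It is used in \cite{KR} to produce a Lie--Rinehart algebra with no antipode.

\begin{lemma}\label{lem-div}
If $R$ is symmetric, then $\Der_k(R)$ has a flat divergence.
\end{lemma}
\begin{proof}
Let $\Phi$ be an anti-automorphism fixing $R$. For a derivation $\theta$ we have $[\Phi(\theta),f]=-\theta(f)$, so $\Phi(\theta)=-\theta-\delta(\theta)$ with $\delta(\theta)\in R$. The identities $\Phi(f\theta)=\Phi(\theta)f$ and $\Phi([\theta,\eta])=[\Phi(\eta),\Phi(\theta)]$ say that $\delta$ is a flat divergence.
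\end{proof}

\section{Symmetry for quasi-Gorenstein algebras}

\subsection{Right module structures}

\begin{setup}\label{setup-S}
Let $k_0$ be a ring and $S$ a Noetherian algebra over $k_0[x]=k_0[x_1,\dots,x_n]$. Assume that, for some ideal $J$ of $S$ (possibly zero), $S$ is complete and formally \'etale over $k_0[x]$ in the $J$-adic topology.
\end{setup}

\begin{proposition}\label{prop-ext}
In Setup \ref{setup-S}, let $R=S/I$. Then every $\Ext^i_S(R,S)$ has a compatible right $D_{R|k_0}$-module structure.
\end{proposition}
\begin{proof}
The substitution $x\mapsto x+\eps$ extends uniquely to a ring map $S\to S[[\eps_1,\dots,\eps_n]]$ lifting the identity. Write it as $f\mapsto\sum\partial^{[\alpha]}(f)\eps^\alpha$. The maps $\partial^{[\alpha]}$ satisfy the Leibniz rule, so they are differential operators of order at most $|\alpha|$. Uniqueness gives $\partial^{[\alpha]}\partial^{[\beta]}=\binom{\alpha+\beta}{\alpha}\partial^{[\alpha+\beta]}$.

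We claim that every $k_0$-linear differential operator $S\to R$ is uniquely a finite sum $\sum a_\alpha\partial^{[\alpha]}$ with $a_\alpha\in R$. There is no nonzero $k_0[x]$-derivation $S\to R$. By induction on the order, every $k_0[x]$-linear differential operator $S\to R$ is therefore $S$-linear. Suppose $\xi$ has order at most $m$ and kills the monomials in $x$ of degree at most $m$. By induction on $m$ the operators $[\xi,x_i]$ vanish, so $\xi$ is $S$-linear and hence zero. The claim follows, since the $a_\alpha$ with $|\alpha|\le m$ can be chosen in exactly one way to give prescribed values on those monomials.

Taking $I=0$ gives $D:=D_{S|k_0}=\bigoplus S\partial^{[\alpha]}$. The rule $f\partial^{[\alpha]}\mapsto(-1)^{|\alpha|}\partial^{[\alpha]}f$ is an anti-automorphism of $D$, by the computation in \cite[Prop.~2.9]{QG}, which uses only the identities above. Thus $S$ is a compatible right $D$-module.

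For general $I$, the claim identifies $R\otimes_SD$ with the differential operators $S\to R$. Composition makes this a $(D_{R|k_0},D)$-bimodule. Since $D$ is a free left $S$-module, a free resolution $G$ of $R$ over $S$ gives a free resolution $G\otimes_SD$ of this right $D$-module. Hence
$$\Ext^i_S(R,S)=\Ext^i_{D^{op}}(R\otimes_SD,S),$$
and $D_{R|k_0}$ acts on the right by functoriality. An element of $R$ acts through multiplication on $G$ by any of its lifts, so the structure is compatible.
\end{proof}

\begin{theorem}\label{thm-qG}
Let $k$ be a commutative ring. A $k$-algebra $R$ is symmetric in each of the following cases.
\begin{enumerate}[(1)]
\item $R$ is quasi-Gorenstein local and essentially of finite type over $k$, and $k$ is a quotient of a Gorenstein ring.
\item $R$ is quasi-Gorenstein local and $F$-finite.
\item $R$ is quasi-Gorenstein complete local, and its residue field $K$ has $\dim_K\Omega_{K|k}<\infty$.
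\item $R$ is positively graded and finitely generated over the field $k=R_0$, and is quasi-Gorenstein at its homogeneous maximal ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $R=S/I$, where $S$ is a Gorenstein local ring or a graded polynomial ring that satisfies Setup \ref{setup-S} over a ring $k_0$ as in Lemma \ref{lem-shrink}. The canonical module $\Ext_S^{\dim S-\dim R}(R,S)$ is then isomorphic to $R$, and Proposition \ref{prop-ext} finishes the proof.

In case (1), let $k_0$ be a Gorenstein ring mapping onto $k$ and let $S$ be a local ring of $k_0[x]$. In case (4), take $k_0=k$ and $S=k[x]$. In both cases $J=0$.

In case (2), $R$ is a quotient of an $F$-finite regular local ring $S$ \cite[Rem.~13.6]{Gab}. A regular system of parameters, together with a lift of a $p$-basis of the residue field, is a $p$-basis $x$ of $S$. Thus $S=S^p\otimes_{\Fp[x^p]}\Fp[x]$. This is formally \'etale over $\Fp[x]$, because the Frobenius map of a square-zero extension factors through the quotient. Take $k_0=\Fp$ and $J=0$.

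In case (3), choose elements $t_\lambda\in k$ and finitely many elements $u_i\in R$ whose differentials form a basis of $\Omega_{K|\Z}$. Let $k_0$ be the polynomial ring over $\Z$ on variables mapping to the $t_\lambda$, and let $B=k_0[U_i]\to R$ send $U_i$ to $u_i$. Let $C$ be $K$ if $K$ has characteristic zero, and a Cohen ring of $K$ otherwise. Lift $B\to K$ to $C$. The residues of the $t_\lambda$ and $u_i$ form a transcendence basis or a $p$-basis of $K$. So $C$ is formally \'etale over $B$ in its maximal-adic topology \cite[Thms.~26.5, 26.8, 28.10]{Mat}, and $C\to K$ lifts to a $B$-algebra map $C\to R$. Extend it to a surjection from $S=C[[z_1,\dots,z_m]]$. Take $x=(U,z)$ and let $J$ be the maximal ideal of $S$.
\end{proof}

\subsection{The converse in the complete case}

\begin{theorem}\label{thm-complete}
Let $k$ be a field and $(R,\fm,K)$ a complete local $k$-algebra with $K$ separable over $k$. If $R$ is symmetric, then $\dim_K\Omega_{K|k}<\infty$.
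\end{theorem}
\begin{proof}
Let $\delta$ be a flat divergence on $\Der_k(R)$, and suppose that $\Omega_{K|k}$ has an infinite basis $(dy_\lambda)$. We say that a family tends to zero if each power of $\fm$ contains all but finitely many of its members.

Using a coefficient field that contains $k$, write $R=K[[z_1,\dots,z_m]]/(g_1,\dots,g_a)$. Let the derivations $\partial_\lambda$ dual to the $dy_\lambda$ act on power series coefficientwise. The vectors $v_\lambda=(\partial_\lambda g_i)_i\in R^a$ tend to zero. The module they span is generated by the $v_\mu$ with $\mu$ in a finite set $\Lambda_0$. By the Artin--Rees lemma we can write $v_\lambda=\sum_{\mu\in\Lambda_0}c_{\lambda\mu}v_\mu$ with coefficients tending to zero. For $\lambda\notin\Lambda_0$, the map $\partial_\lambda-\sum c_{\lambda\mu}\partial_\mu$ induces a derivation $\partial'_\lambda$ of $R$. These derivations tend to zero pointwise, and they are dual to the $y_\nu$ with $\nu\notin\Lambda_0$.

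Let $V$ be the module of $k$-derivations of $R$ that kill all $y_\nu$ with $\nu\notin\Lambda_0$. Evaluation on the $z_i$ and the remaining $y_\mu$ embeds $V$ in a finite free module. Moreover $\delta(\fm^iV)\sq\fm^{i-1}$. By Artin--Rees again,
\begin{equation}\label{eq-cont}
\text{if $w_j\in V$ tends to zero pointwise, then $\delta(w_j)\to0$.}
\end{equation}

Pick distinct elements $s_1,t_1,s_2,t_2,\dots$ among the $y_\nu$ with $\nu\notin\Lambda_0$. Write $\eta_j$ and $\tau_j$ for the derivations $\partial'$ dual to $s_j$ and $t_j$, and put $a_j=\delta(\tau_j)$ and $b_j=\delta(\eta_j)$. For fixed $j$, we have $\tau_i(b_j)\to0$ as $i\to\infty$. For fixed $i$, flatness and \eqref{eq-cont} give
$$\tau_i(b_j)=\eta_j(a_i)-\delta([\eta_j,\tau_i])\to0\qquad(j\to\infty).$$
After passing to a subsequence, we may thus assume that $\tau_i(b_j)\in\fm^j$ whenever $i\ne j$.

Let $f_j$ be a polynomial in $s_j,t_j$ with integer coefficients, and let $\theta=\sum_if_i\tau_i$. The sum converges pointwise to a derivation. The derivations $[\eta_j,\theta]-\eta_j(f_j)\tau_j$ lie in $V$ and tend to zero pointwise. Also $\delta([\eta_j,\theta])=\eta_j(\delta(\theta))-\theta(b_j)$, and $\eta_j(\delta(\theta))\to0$. Therefore
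$$\delta\big(\eta_j(f_j)\tau_j\big)+f_j\tau_j(b_j)\to0 .$$
The choice $f_j=1$ gives $\tau_j(b_j)\to0$. The choice $f_j=s_j$ then gives $a_j\to0$. Finally $f_j=s_jt_j$ gives $t_ja_j+1\to0$, which is impossible.
\end{proof}

\section{Symmetry in characteristic zero}

Throughout this section $k$ is a field of characteristic zero.

\subsection{Foliations on normal domains}

Let $R$ be a Noetherian normal domain over $k$, with fraction field $Q$. We view $\Cl(R)$ as the group of rank one reflexive modules.

\begin{definition}
A \emph{foliation} of rank $r$ on $R$ is an $r$-dimensional $Q$-subspace $\cF$ of $Q\cdot\Der_k(R)$ that is closed under brackets. We put $\cF_R=\cF\cap\Der_k(R)$ and write $\cF_P$ for its localization at a prime $P$. A height one prime $P$ with uniformizer $\pi$ is \emph{invariant} if no $\theta\in\cF_P$ has $\theta(\pi)=1$.
\end{definition}

\begin{lemma}\label{lem-coord}
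The module $\cF_R$ is finitely generated. For each prime $P$ of height at most one, there are $x_1,\dots,x_r\in R$ and a basis $\partial_1,\dots,\partial_r$ of $\cF_P$ such that $(\partial_i(x_j))$ is the identity matrix. The $\partial_i$ commute.
\end{lemma}
\begin{proof}
The evaluations at elements of $R$ have no common kernel on $\cF$, so $r$ of them form a basis of $\cF^*$. This settles the case $P=0$ and embeds $\cF_R$ in $R^r$.

Let $P$ have height one, so that $\cF_P$ is free. If $\theta\in\cF_R$ maps $R$ into $P$, then $(R:P)\theta\sq\cF_R$, and hence $\theta\in P\cF_P$. So the evaluations have no common kernel on $\cF_P/P\cF_P$, and $r$ of them form a basis of the dual of $\cF_P$. Take the dual basis. Finally, $[\partial_i,\partial_j]\in\cF$ kills every $x_l$, so it is zero.
\end{proof}

We call such $x_1,\dots,x_r$ \emph{coordinates at $P$}. Put $\omega_\cF=\Hom_R(\bigwedge^r\cF_R,R)$. At $P$ it is generated by $\eps_P=dx_1\wedge\dots\wedge dx_r$. If a nonzero $\eps\in\bigwedge^r\cF^*$ is written as $u_P\eps_P$ at each height one prime, then $\Div\eps=\sum v_P(u_P)P$ represents the class $[\omega_\cF]\in\Cl(R)$.

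The Lie derivative of $\eps$ along $\theta\in\cF$ is a multiple $\delta_\eps(\theta)\eps$ of $\eps$. We have
\begin{equation}\label{eq-lie}
\delta_{\eps_P}\Big(\sum a_i\partial_i\Big)=\sum\partial_i(a_i),\qquad \delta_{u\eps}(\theta)=\delta_\eps(\theta)+\frac{\theta(u)}u .
\end{equation}
Thus $\delta_\eps:\cF\to Q$ is a flat divergence. We call a divergence on $\cF$ \emph{regular} if it maps $\cF_P$ into $R_P$ for each height one prime $P$. Regular divergences on $\cF$ are the same as divergences $\cF_R\to R$.

The next proposition is the familiar transposition with respect to a volume form (see \cite{Kno} for normal varieties). The point is that it needs no smoothness and no control on the rank.

\begin{proposition}\label{prop-crit}
Assume that $\cF=Q\cdot\Der_k(R)$ is finite-dimensional. Then $R$ is symmetric if and only if $\cF$ has a regular flat divergence. Such a divergence exists if $[\omega_\cF]$ is torsion.
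\end{proposition}
\begin{proof}
Necessity is Lemma \ref{lem-div}. For sufficiency, let $U=\bigoplus Q\partial^\alpha$ be the ring of operators on $Q$ generated by $Q$ and $\cF$. Every element of $U$ maps $R$ into itself after left multiplication by a suitable nonzero element of $R$.

We first show that $D_{R|k}\sq U$. Let $\xi\in D_{R|k}$ have order at most $m$. Then $\sigma(f_1,\dots,f_m)=[\cdots[\xi,f_1],\dots,f_m]$ is symmetric, and is a derivation of $R$ in each variable. Each derivation $\theta$ of $R$ equals $\sum\theta(x_i)\partial_i$. It follows that
$$\xi-\frac1{m!}\sum\sigma(x_{i_1},\dots,x_{i_m})\,\partial_{i_1}\cdots\partial_{i_m}$$
has order less than $m$. We clear denominators and conclude by induction.

For a height one prime $P$, let $U_P$ be the subring generated by $R_P$ and $\cF_P$. In coordinates at $P$ it is $\bigoplus R_P\partial^\alpha$. Evaluating on monomials in these coordinates shows that an element of $U$ maps $R$ into $R_P$ exactly when it lies in $U_P$. By normality, $D_{R|k}$ consists of the elements of $U$ that lie in every $U_P$.

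Let $\delta$ be a regular flat divergence. By flatness the operators $-\partial_i-\delta(\partial_i)$ commute. Hence there is an anti-homomorphism $U\to U$ that fixes $Q$ and sends $\partial_i$ to $-\partial_i-\delta(\partial_i)$. It sends each $\theta\in\cF$ to $-\theta-\delta(\theta)$, so it is an involution. By regularity it preserves every $U_P$, and therefore $D_{R|k}$.

Finally suppose $N\Div\eps=\Div g$ with $N>0$. Then $\delta(\theta)=\delta_\eps(\theta)-\theta(g)/(Ng)$ is a flat divergence. At $P$ it equals $\delta_{\eps_P}(\theta)+\theta(h)/(Nh)$, where $h=u_P^N/g$ is a unit of $R_P$. So it is regular.
\end{proof}

\begin{lemma}\label{lem-compl}
Suppose that $R$ is local with normal completion $T$. Extending derivations by continuity, a foliation $\cF$ on $R$ spans a foliation $\widehat\cF$ of the same rank on $T$. The injection $\Cl(R)\to\Cl(T)$ sends $[\omega_\cF]$ to $[\omega_{\widehat\cF}]$. A regular flat divergence on $\cF$ extends to one on $\widehat\cF$.
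\end{lemma}
\begin{proof}
A basis of $\cF$ dual to coordinates stays independent over $T$. A height one prime $P'$ of $T$ contracts to a prime $P$ of height at most one. Coordinates at $P$ are also coordinates at $P'$, with the same dual basis, because $\theta=\sum\theta(x_i)\partial_i$ for all $\theta\in\widehat\cF$. This gives the assertion on classes. A divergence extends by the formula $\delta(\sum a_i\partial_i)=\sum(a_i\delta(\partial_i)+\partial_i(a_i))$. Flatness, and regularity at $P'$, can be checked on such a basis.
\end{proof}

\subsection{Foliations without invariant primes}

\begin{setup}\label{setup-T}
Let $(T,\fm,K)$ be a complete normal local $k$-algebra of dimension $d$, with fraction field $L$ and with $n=\trdeg_kK$ finite. Put $\cD=L\cdot\Der_k(T)$.
\end{setup}

We recall some standard facts. The module $\tOm=\Omega_{T|k}/\bigcap_i\fm^i\Omega_{T|k}$ is finitely generated, and it is universal for $k$-derivations into $\fm$-adically separated modules. Choose a coefficient field containing $k$ and a Noether normalization $K[[z_1,\dots,z_d]]\sq T$. If $y_1,\dots,y_n$ is a transcendence basis of $K$, then the $dy_i$ and $dz_j$ form a basis of $\tOm\otimes L$. Thus $\cD$ is a foliation of rank $d+n$. The divisor of the wedge product of this basis is the ramification divisor, so $[\omega_\cD]$ is the canonical class $[\omega_T]$.

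Let $P$ be a height one prime, with uniformizer $\pi$ and residue field $\kappa(P)$. The same count for $T/P$ shows that $\tOm\otimes\kappa(P)$ has dimension $d+n-1$ modulo $d\pi$. Hence $\tOm_P$ is free and $d\pi$ is part of a basis. In particular, $\cD$ has no invariant primes.

To get more foliations we use Jouanolou's theorem \cite[Ch.~4]{Jou}. It states that, for the derivation $v=X_1^2\partial_{X_0}+X_2^2\partial_{X_1}+X_0^2\partial_{X_2}$, no nonconstant homogeneous polynomial $G$ divides $v(G)$. This holds over $\mathbb C$, and hence over every field of characteristic zero. For a triple $a=(a_0,a_1,a_2)$ in a $k$-algebra, define the $1$-form
$$\alpha(a)=\det\begin{pmatrix}da_0&da_1&da_2\\a_0&a_1&a_2\\a_1^2&a_2^2&a_0^2\end{pmatrix}.$$
Note that $\alpha(ua)=u^4\alpha(a)$.

\begin{lemma}\label{lem-jou}
Let $E$ be a field containing $k$, and let $a\in E^3$ define a point of $\PP^2(E)$ that is not algebraic over $k$. Then $\alpha(a)\neq0$ in $\Omega_{E|k}$.
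\end{lemma}
\begin{proof}
We may replace $E$ and $k$ by their algebraic closures. If $a$ lies over the generic point of $\PP^2_k$, the claim is clear. Otherwise it lies over the generic point of an irreducible curve $G=0$. Choose a $k$-derivation $\partial$ of $E$ such that $\partial a$ is not proportional to $a$. Then $a$ and $\partial a$ span the tangent plane at $a$ of the cone $G=0$. If $\alpha(a)=0$, this plane contains $(a_1^2,a_2^2,a_0^2)$. Then $G$ divides $v(G)$, contrary to Jouanolou's theorem.
\end{proof}

\begin{proposition}\label{prop-fol}
In Setup \ref{setup-T}, suppose $d\ge2$ and $d+n\ge3$. For every nonzero divisorial ideal $M\sq T$, there is a foliation $\cG$ of rank $d+n-1$ on $T$ that has no invariant primes and satisfies $[\omega_\cG]=[\omega_T]+4[M]$.
\end{proposition}
\begin{proof}
Let $Y\to\Spec T$ be the blow-up of $I=\fm M$. Its closed fiber $Y_0$ is projective over $K$ of dimension at most $d-1$. The elements of $I$ give sections that generate an ample line bundle on $Y_0$. We first find $s=(s_0,s_1,s_2)\in I^3$ with the following property:
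\begin{quote}
$(*)$ for every closed subvariety $W\sq Y_0$ of dimension $d-2$, the triple $s$ defines a point of $\PP^2(K(W))$ that is not algebraic over $k$.
\end{quote}

If $d\ge3$, choose the $s_i$ so that their common zero locus $B\sq Y_0$ has dimension at most $d-4$; for $d=3$ this means that $B$ is empty. Some $s_j$ is nonzero on $W$. If all the ratios $s_i/s_j$ were algebraic over $k$, they would be regular on the normalization of $W$. The zero locus of $s_j$ on $W$ would then lie in $B$. By ampleness that locus is nonempty of dimension $d-3$, a contradiction.

If $d=2$, then $n\ge1$. Choose $y\in T$ with residue transcendental over $k$, choose $s_1,s_2$ with no common zero on $Y_0$, and put $s_0=-ys_1-y^2s_2$. Then $(*)$ holds, because the line $X_0+yX_1+y^2X_2=0$ has no point algebraic over $k$.

Now let $P$ be a height one prime of $T$ with uniformizer $\pi$. Since $I_P=M_P$ is principal, there is a unique point of $Y$ over $P$, with local ring $T_P$. Let $Z$ be its closure. The ideal $I\mathcal O_Y$ is invertible, so its factor $\fm\mathcal O_Y$ is invertible too. Hence $Z\cap Y_0$ is a Cartier divisor on $Z$, and it is nonempty by properness. Let $W$ be one of its components, with generic point $w$. Then $\mathcal O_{Z,w}$ has dimension one, and the dimension formula over $T/P$ gives $\dim W=d-2$.

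By $(*)$, some $s_j$ generates $I\mathcal O_{Y,w}$, and hence also $M_P$. Put $a=s/s_j$, a triple in $\mathcal O_{Y,w}\sq T_P$. Choose a discrete valuation ring of $\kappa(P)$ dominating $\mathcal O_{Z,w}$. Write its completion as $E[[t]]$, with a coefficient field $E\supseteq k$. Let $\bar a\in E^3$ be the residue of $a$. By $(*)$ and Lemma \ref{lem-jou}, some $k$-derivation $\partial$ of $E$ pairs nontrivially with $\alpha(\bar a)$. Let $\partial$ act on $E((t))$ coefficientwise, and consider
$$T_P\longrightarrow\kappa(P)\longrightarrow E((t))\xrightarrow{\ \partial\ }E((t)).$$
This derivation sends $T$ into the separated $T$-module $E[[t]]$. So it comes from a linear map on $\tOm\otimes\kappa(P)$. That map kills $d\pi$, and it sends $\alpha(a)$ to a series with nonzero constant term. Therefore $d\pi$ and $\alpha(a)$ are part of a basis of $\tOm_P$.

Let $\cG$ be the kernel of $\alpha(s):\cD\to L$. The form $\alpha(s)$ is proportional to the pullback of a $1$-form in two variables. It is therefore integrable, that is, $\cG$ is closed under brackets. By the previous paragraph, for each $P$ some element of $\Der_k(T)_P$ kills $\alpha(a)$ and sends $\pi$ to $1$. So $\cG$ has no invariant primes. Also, since $\alpha(s)=s_j^4\alpha(a)$, the sequence
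$$0\longrightarrow\cG_P\longrightarrow\Der_k(T)_P\xrightarrow{\ \alpha(s)\ }(M^4)_P\longrightarrow0$$
is exact for each $P$, where $M^4$ is the fourth power of the ideal $M$. Taking determinants gives the formula for $[\omega_\cG]$.
\end{proof}

\subsection{Excellent subrings adapted to a foliation}

In Setup \ref{setup-T}, assume $d\ge1$ and let $\cG$ be a foliation of rank $r\ge1$. A derivation that kills $\fm$ is zero. So we can choose $x_1,\dots,x_r\in\fm$ that admit a dual basis $\partial_1,\dots,\partial_r$ of $\cG$. These commuting derivations make $L$ a differential field. The map $k[[x_1,\dots,x_r]]\to T$ respects the derivations. It is injective, because its kernel is a proper ideal stable under them.

A family in $L$ is \emph{differentially independent} over a differential subfield $E$ if all the derivatives $\partial^\beta u$ of its members are algebraically independent over $E$. We write $E\langle U\rangle$ for the differential field generated by a set $U$. We use the additivity of differential transcendence degree in towers \cite[Ch.~II]{Kol}.

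\begin{lemma}\label{lem-indep}
The maximal ideal of $k[[x]]$ contains a family of cardinality $|k|$ that is differentially independent over $k(x)$.
\end{lemma}
\begin{proof}
Let $B\sq k$ consist of the positive integers and a transcendence basis of $k$ over $\QQ$, so that $|B|=|k|$. We find $u\in(x)\QQ[[x]]$ such that the series $u(bx)$, for $b\in B$, are independent.

A relation among $u(b_1x),\dots,u(b_mx)$ may be taken to be a nonzero differential polynomial $G$ over $k_1[x]$, where $k_1=\QQ(b_1,\dots,b_m)$. Up to renaming the transcendental $b_j$, there are countably many choices of $(b_1,\dots,b_m,G)$. Each defines a closed subset of the complete metric space $(x)\QQ[[x]]$. By Baire's theorem, it suffices to show that this subset contains no set $u+(x)^i\QQ[x]$.

Let $e$ be the order of $G$. The points $b_1x,\dots,b_mx$ of affine $r$-space over the field $k_1(x)$ are distinct and nonzero. By the Chinese remainder theorem, a polynomial over that field that vanishes to order $i$ at the origin can have arbitrary $e$-jets at these points. Hence the $\QQ$-vector space
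$$\big\{\big(\partial^\beta(h(b_jx))\big)_{j\le m,\ |\beta|\le e}\ :\ h\in(x)^i\QQ[x]\big\}$$
spans the whole coordinate space over $k_1(x)$. It is therefore Zariski dense over every extension field, and $G$ cannot vanish on a translate of it.
\end{proof}

We use Heitmann's criterion \cite[Prop.~1]{Hei}. Let $R\sq T$ be a subring, not assumed Noetherian, whose only maximal ideal is $\fm\cap R$. Suppose that $R\to T/\fm^2$ is onto, and that $\mathfrak aT\cap R=\mathfrak a$ for every finitely generated ideal $\mathfrak a$ of $R$. Then $R$ is Noetherian with completion $T$. Excellence will be obtained by adjoining generators of suitable primes, as in \cite{LY}.

\begin{proposition}\label{prop-ring}
There is an excellent local $k$-subalgebra $R\sq T$ with completion $T$ such that:
\begin{enumerate}[(i)]
\item its fraction field is $Q=k(x)\langle U\rangle$, with $U$ differentially independent over $k(x)$;
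\item $\cF=\bigoplus Q\partial_i$ is a foliation on $R$, and $\widehat\cF=\cG$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a field $E=k(x)\langle U\rangle\sq L$ \emph{small} if $U$ is differentially independent over $k(x)$ and $|U|<|k|$. Let $E$ be small, let $y_1,\dots,y_m\in T$ and let $0\ne c\in T$. The field $E\langle y_1,\dots,y_m,c\rangle$ has differential transcendence degree less than $|k|$ over $k(x)$. By Lemma \ref{lem-indep}, there are $v_1,\dots,v_m\in\fm$ that are differentially independent over it. Then the elements $y_i+cv_i$ are differentially independent over $E$, and adjoining them gives a small field. In this way we can carry out each of the following tasks by adjoining finitely many elements.
\begin{enumerate}[(A)]
\item \emph{Adjoin a representative of a given class in $T/\fm^2$.} Take $c\in\fm^2$.
\item \emph{Given nonzero $a_1,\dots,a_m\in E\cap T$ and $b\in E\cap(a_1,\dots,a_m)T$, adjoin a solution in $T$ of $b=\sum a_iY_i$.} Start from any solution $(y_i)$ in $T$, and adjoin $y_i+a_mv_i$ for $i<m$. Together with $y_m-\sum_{i<m}a_iv_i$ these form a solution. The equation shows that this last element lies in the new field.
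\item \emph{Adjoin generators of a given nonzero ideal $\mathfrak b$ of $T$.} Take generators $y_i$ and $0\neq c\in\mathfrak b$. By Nakayama's lemma, the $y_i+cv_i$ generate $\mathfrak b$.
\end{enumerate}
We ask for task (C) only for the following ideals:
\begin{itemize}
\item the ideal $\{c\in T:c\,\partial_i(T)\sq T\text{ for all }i\}$;
\item the ideals $\{c\in T:cq\in T\}$, for $q\in E$;
\item the minimal primes of the singular locus of $T/\mathfrak a$, where $\mathfrak a$ is generated by finitely many elements of $E\cap T$.
\end{itemize}
All of these are nonzero. The singular loci are closed, since $T$ is excellent.

Since $|T/\fm^2|=|E|=|k|$, each small field presents at most $|k|$ tasks. Starting from $k(x)$, build a chain of small fields indexed by the ordinals less than $|k|$. Perform one task at each successor step, and take unions at limit steps. A pairing function on the cardinal $|k|$ lets us schedule the tasks so that every task presented at some stage is performed later. Let $Q$ be the union of the chain, and put $R=Q\cap T$.

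The ring $R$ has the single maximal ideal $\fm\cap R$. By (A), (B) and Heitmann's criterion, it is Noetherian with completion $T$. The ideals of the second kind in (C) show that $Q$ is its fraction field, which proves (i). The first ideal gives a nonzero $c\in R$ such that each $c\,\partial_i$ preserves $T$. It also preserves $Q$, hence $R$, and (ii) follows.

Suppose the formal fiber over a prime $\fp$ of $R$ is not regular. Then some prime of $T$ lying over $\fp$ belongs to the singular locus of $T/\fp T$. A minimal prime $\fq$ of that locus contained in it also lies over $\fp$. By (C), $\fq$ is generated by elements of $R$, so $\fq=\fp T$. But then $(T/\fp T)_\fq$ is a field, a contradiction. So the formal fibers are regular, and they are geometrically regular because the characteristic is zero. Since $T$ is a domain, $R$ is universally catenary. Thus $R$ is excellent \cite[\S\S31--32]{Mat}.
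\end{proof}

\subsection{Flat divergences on these subrings}

The next lemma is a special case of the exactness of the rows of the variational bicomplex \cite{And}. We include a proof for rational coefficients. This is where the rank must be at least two.

\begin{lemma}\label{lem-closed}
Let $Q=k(x_1,\dots,x_r)\langle U\rangle$, with $U$ differentially independent and $r\ge2$. If $b_1,\dots,b_r\in Q$ satisfy $\partial_ib_j=\partial_jb_i$, then there is a closed form $\gamma\in\Omega_{Q|k}$ with $\gamma(\partial_i)=b_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $C\sq\Omega_{Q|k}$ be the annihilator of the $\partial_i$. It has the basis
$$w_{u,\beta}=d(\partial^\beta u)-\sum_j(\partial_j\partial^\beta u)\,dx_j\qquad(u\in U,\ \beta\in\mathbb N^r).$$
The Lie derivatives $\mathcal L_i$ along the $\partial_i$ commute, and $\mathcal L_iw_{u,\beta}=w_{u,\beta+e_i}$. Filter $C$ by $|\beta|$. The associated graded space is a free module over a polynomial ring $Q[\xi_1,\dots,\xi_r]$, and $\mathcal L_i$ induces multiplication by $\xi_i$.

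The forms $c_i=db_i-\sum_j\partial_j(b_i)\,dx_j$ lie in $C$ and satisfy $\mathcal L_jc_i=\mathcal L_ic_j$. If they are not all zero, let $m$ be their largest degree and let $\sigma_i$ be the degree $m$ part of $c_i$. Then $\xi_j\sigma_i=\xi_i\sigma_j$. Since $r\ge2$, this forces $m\geq1$ and $\sigma_i=\xi_i\sigma$ for a single $\sigma$. Subtracting from $c_i$ the image under $\mathcal L_i$ of a lift of $\sigma$ lowers $m$. By induction, there is $c\in C$ with $c_i=\mathcal L_ic$ for all $i$.

Put $\gamma=c+\sum b_j\,dx_j$. Then $\gamma(\partial_i)=b_i$ and $\mathcal L_i\gamma=db_i$. By Cartan's formula, the contraction of $d\gamma$ with each $\partial_i$ vanishes. So $d\gamma\in\bigwedge^2C\sq C\otimes_QC$. Moreover $\mathcal L_1d\gamma=0$. The associated graded space of $C\otimes_QC$ is free over $Q[\xi',\xi'']$, and $\mathcal L_1$ induces multiplication by $\xi_1'+\xi_1''$, which is injective. Hence $d\gamma=0$.
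\end{proof}

\begin{proposition}\label{prop-obstr}
Let $\cG$ be a foliation on $T$ of rank at least two with no invariant primes, and let $R$ be as in Proposition \ref{prop-ring}. If $R$ is symmetric, then $[\omega_\cG]$ is torsion in $\Cl(T)$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem-div} and \ref{lem-compl}, $\cG$ has a regular flat divergence $\delta$ such that each $b_i=\delta(\partial_i)$ lies in $Q$. Flatness gives $\partial_ib_j=\partial_jb_i$. Let $\gamma$ be the closed form of Lemma \ref{lem-closed}.

The form $\gamma$ is defined over a rational function field $k(z)$ in finitely many variables. By the classical description of closed rational $1$-forms (see \cite[Thm.~3.1]{CCW}), we have
$$\gamma=dg+\sum_jc_j\frac{df_j}{f_j},$$
where the $c_j$ lie in a finite extension $k'$ of $k$, and $g,f_j\in k'(z)$. Let $L'$ be a compositum of $L$ and $k'$. Derivations in $\cG$ extend uniquely to $L'$.

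Let $\eps=dx_1\wedge\dots\wedge dx_r$, and write $\eps=u_P\eps_P$ at each height one prime $P$ of $T$. The linear form $\delta-\delta_\eps$ takes the value $b_i$ on $\partial_i$. So \eqref{eq-lie} gives
\begin{equation}\label{eq-res}
\delta(\theta)-\delta_{\eps_P}(\theta)=\frac{\theta(u_P)}{u_P}+\theta(g)+\sum_jc_j\frac{\theta(f_j)}{f_j}\qquad(\theta\in\cG).
\end{equation}
Since $P$ is not invariant, we may take $\theta\in\cG_P$ with $\theta(\pi)=1$, where $\pi$ is a uniformizer. The left side of \eqref{eq-res} then lies in $T_P$.

Let $v$ be an extension of $v_P$ to $L'$, with valuation ring $V$. This ring is a localization of the \'etale $T_P$-algebra $T_P\otimes_kk'$. So $\pi$ is a uniformizer of $V$ and $\theta(V)\sq V$. Hence $\theta(h)/h\in v(h)/\pi+V$ for every nonzero $h\in L'$. If $v(g)<0$, then $\theta(g)$ has a pole of order at least two, which no other term of \eqref{eq-res} can cancel. So $g\in V$, and comparing simple poles gives
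$$v_P(u_P)+\sum_jc_j\,v(f_j)=0\quad\text{in }k'.$$
Apply a $\QQ$-linear retraction $\rho:k'\to\QQ$, chosen independently of $P$. Then sum over the extensions $v$ of $v_P$, weighted by their residue degrees. As $P$ varies, we obtain the equality of $\QQ$-divisors
$$[L':L]\,\Div\eps=-\sum_j\rho(c_j)\Div N_{L'/L}(f_j).$$
Thus a nonzero multiple of $\Div\eps$ is principal.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm-main}
Let $k$ be a field of characteristic zero and $T$ a complete normal local $k$-algebra with residue field $K$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every Noetherian local $k$-algebra with completion $T$ is symmetric.
\item For every excellent local $k$-algebra $R$ with completion $T$, the rings $D_{R|k}$ and $D_{R|k}^{op}$ are isomorphic.
\item We have $\trdeg_kK<\infty$, and either $\Cl(T)$ is torsion, or $\dim T=2$, $K$ is algebraic over $k$ and $[\omega_T]$ is torsion.
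\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

Assume (b). By Lemma \ref{lem-abstract}, every excellent $R$ with completion $T$ is symmetric. Theorem \ref{thm-complete}, applied to $R=T$, shows that $n=\trdeg_kK$ is finite. Suppose that (c) fails. Then $\Cl(T)$ has an element $[M]$ of infinite order, so $d=\dim T\ge2$. If $[\omega_T]$ is not torsion, let $\cG=\cD$. If it is torsion, then $d+n\ge3$, and we let $\cG$ be the foliation attached to $M$ by Proposition \ref{prop-fol}. In both cases $\cG$ has rank at least two and no invariant primes, and $[\omega_\cG]$ has infinite order. Propositions \ref{prop-ring} and \ref{prop-obstr} give an excellent ring with completion $T$ that is not symmetric. This contradiction proves (c).

Assume (c), and let $R$ have completion $T$. Then $R$ is a normal domain; let $Q$ be its fraction field. Derivations $\theta_1,\dots,\theta_r$ of $R$ that are independent over $Q$ have $\det(\theta_i(x_j))\ne0$ for some $x_j\in R$, so they stay independent over $L$. Hence $\cF=Q\cdot\Der_k(R)$ is a foliation of rank $r\le d+n$. If $\Cl(T)$ is torsion, then so is its subgroup $\Cl(R)$, and Proposition \ref{prop-crit} applies.

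It remains to treat $d=2$ and $n=0$, with $[\omega_T]$ torsion. If $r=2$, then $\widehat\cF=\cD$. So $[\omega_\cF]$ is torsion by Lemma \ref{lem-compl}, and Proposition \ref{prop-crit} applies again.

If $r\le1$, every divergence is flat, so it suffices to find one on $\Der_k(R)$. Consider the exact sequence of finitely generated right $R$-modules
$$0\longrightarrow R\longrightarrow D^1_{R|k}\longrightarrow\Der_k(R)\longrightarrow0,$$
where $D^1_{R|k}$ denotes the operators of order at most one. Divergences $\delta$ correspond to retractions $f+\theta\mapsto f-\delta(\theta)$ of the first map. By Proposition \ref{prop-crit}, $\Der_k(T)$ has a divergence. It gives a right $R$-linear map $D^1_{R|k}\to T$ extending $R\to T$. So the sequence splits after tensoring with $T$, and by faithful flatness it splits over $R$.
\end{proof}

\begin{example}
The ring $T=k[[x,y,z,w]]/(xy-zw)$ is normal and Gorenstein, and the class of $(x,z)$ has infinite order. So some excellent Gorenstein normal local $k$-algebra of dimension three, with residue field $k$, has $D_{R|k}\not\cong D_{R|k}^{op}$. By the theorem, no such example exists in smaller dimension. On the positive side, every regular local $k$-algebra whose residue field has finite transcendence degree is symmetric, whether or not it is excellent.
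\end{example}

\section{Symmetry in positive characteristic}

\subsection{Excellent Gorenstein algebras}

The preceding example has no excellent counterpart in characteristic $p$. We record the answer in all characteristics.

\begin{corollary}\label{cor-range}
Let $k$ be a perfect field, let $T$ be a complete normal Gorenstein local $k$-algebra with residue field $K$, and put $n=\dim_K\Omega_{K|k}$. All excellent local $k$-algebras with completion $T$ are symmetric if and only if $n$ is finite and one of the following holds: $k$ has positive characteristic, $\dim T+n\le2$, or $\Cl(T)$ is torsion.
\end{corollary}
\begin{proof}
In characteristic zero this is Theorem \ref{thm-main}. In characteristic $p$, the finiteness of $n$ is necessary by Theorem \ref{thm-complete}, and it means that $K$ is $F$-finite. An excellent local ring with $F$-finite residue field is $F$-finite \cite[Cor.~2.6]{Kun}, so Theorem \ref{thm-qG}(2) applies.
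\end{proof}

\subsection{A criterion for unibranch domains}

Let $k$ be perfect of characteristic $p>0$. Let $R$ be an $F$-finite $S_2$ domain over $k$ that is local or essentially of finite type. Then $D_{R|k}$ is the union of the rings $D^{(e)}=\End_{R^{p^e}}(R)$. Write $F^\flat N=\Hom_R(F_*R,N)$. The canonical module $\omega_R$, taken relative to $k$ in the non-local case, satisfies $F^\flat\omega_R\cong\omega_R$.

Let $\Cl(R)$ be the group of isomorphism classes of reflexive modules that are free of rank one at all primes of height at most one. For normal $R$ this is the usual class group. The module $\omega_R$ defines an element of it exactly when $R$ is Gorenstein in codimension one. We say that $R$ is \emph{geometrically unibranch in codimension one} if, for each height one prime $P$, the normalization of $R_P$ is local with purely inseparable residue field extension.

The divisibility condition below is modeled on Katz's description of $D$-modules on smooth varieties as Frobenius-divided sheaves \cite[Thm.~1.3]{Gie}.

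\begin{theorem}\label{thm-charp}
Let $R$ be as above, and consider the condition:
\begin{quote}
$(\dagger)$ $R$ is Gorenstein in codimension one, and there are $c_0,c_1,\dots\in\Cl(R)$ with $c_0=[\omega_R]$ and $c_e=pc_{e+1}$ for all $e$.
\end{quote}
If $(\dagger)$ holds, then $R$ is symmetric. The converse holds if $R$ is geometrically unibranch in codimension one.
\end{theorem}
\begin{proof}
Assume $(\dagger)$. Let $L_e$ represent $c_e$, and put $N_e=\Hom_R(L_e,\omega_R)$, so that $N_0\cong R$. The reflexive hull of $F^*L_{e+1}$ is $L_e$, and $\omega_R$ is $S_2$. Therefore
$$F^\flat N_{e+1}\cong\Hom_R(F^*L_{e+1},F^\flat\omega_R)\cong N_e.$$
We obtain isomorphisms $R\cong F^\flat N_1\cong(F^2)^\flat N_2\cong\cdots$. The term $(F^e)^\flat N_e$ is a right $D^{(e)}$-module by precomposition, and its map to the next term is $D^{(e)}$-linear. As in \cite[\S3.2]{QG}, these actions assemble to a compatible right $D_{R|k}$-module structure on $R$.

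Conversely, let $R$ be geometrically unibranch in codimension one, and let $\Phi$ be an anti-automorphism fixing $R$. Let $Q$ be the fraction field of $R$ and $A$ its normalization. Put $Q_e=Q^{p^e}$ and $A_e=A^{p^e}$. There is an $e_0$ such that $A_e\sq R$ for $e\ge e_0$. Indeed, by $S_2$ it suffices to check this at the finitely many height one primes $P$ where $R$ is not normal. There, a fixed Frobenius power of each element of $A_P$ is congruent to an element of $R_P$ modulo the maximal ideal, and a further fixed power of the difference lies in the conductor.

Let $e\ge e_0$. Then $D^{(e)}=\End_{A_e}(R)$, and $\Phi$ preserves this ring. So $\Phi$ extends to a $Q_e$-linear anti-automorphism of the matrix algebra $\End_{Q_e}(Q)$. By the Skolem--Noether theorem, it is the adjoint map of a nondegenerate bilinear form. Since $\Phi$ fixes $Q$, that form is $(f,g)\mapsto\sigma_e(fg)$ for a nonzero $Q_e$-linear map $\sigma_e:Q\to Q_e$. Thus
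\begin{equation}\label{eq-adj}
\sigma_e\big(\Phi(\xi)(f)\,g\big)=\sigma_e\big(f\,\xi(g)\big)\qquad(\xi\in\End_{Q_e}(Q),\ f,g\in Q).
\end{equation}

Let $\fp$ be a height one prime of $A_e$. Then $R_\fp$ is a lattice in $Q$ over the discrete valuation ring $(A_e)_\fp$. By \eqref{eq-adj}, its dual lattice is stable under all endomorphisms of $R_\fp$, so it is a $Q_e$-multiple of $R_\fp$. Since $R$ is $S_2$, it follows that
\begin{equation}\label{eq-N}
R=\{f\in Q:\sigma_e(fR)\sq M_e\}\cong\Hom_{A_e}(R,M_e)
\end{equation}
for a unique divisorial fractional ideal $M_e$ of $A_e$, namely the reflexive hull of $\sigma_e(R)$.

Next we compare consecutive levels. Choose $\xi\in\End_{Q_e}(Q)$ with kernel $Q_e$. By \eqref{eq-adj}, the image of $\Phi(\xi)$ is $\ker\sigma_e$. By \eqref{eq-adj} at level $e+1$, with $g=1$, this image is killed by $\sigma_{e+1}$. So $\sigma_{e+1}=\tau\sigma_e$ for a nonzero $Q_{e+1}$-linear map $\tau:Q_e\to Q_{e+1}$. The uniqueness in \eqref{eq-N} now gives
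\begin{equation}\label{eq-step}
M_e=\{a\in Q_e:\tau(aA_e)\sq M_{e+1}\}\cong\Hom_{A_{e+1}}(A_e,M_{e+1}).
\end{equation}

Transport $\omega_R$ to a module $\omega^{(e)}$ over $R^{p^e}\cong R$, and put $W_e=\Hom_{R^{p^e}}(A_e,\omega^{(e)})$. From $F^\flat\omega_R\cong\omega_R$ we get
$$\Hom_{A_e}(R,W_e)\cong\omega_R,\qquad\Hom_{A_{e+1}}(A_e,W_{e+1})\cong W_e.$$
Let $l_e=[W_e]-[M_e]\in\Cl(A_e)$. Comparing the first isomorphism with \eqref{eq-N} shows that $\omega_R$ is free in codimension one, and that its class is the pullback of $l_e$. Comparing the second with \eqref{eq-step} shows that $l_e$ is the pullback of $l_{e+1}$. When the rings $A_e$ are identified by Frobenius, this pullback becomes multiplication by $p$. So $l_{e_0}$ has a compatible system of $p$-power roots in $\Cl(A_{e_0})$. Its image in $\Cl(R)$ gives $(\dagger)$.
\end{proof}

In particular, a one-dimensional geometrically unibranch $F$-finite local domain is symmetric exactly when it is Gorenstein. A normal $R$ with finitely generated class group is symmetric exactly when $[\omega_R]$ has finite order prime to $p$. The latter condition holds for the invariants of any finite group $G$ of $k$-automorphisms of a polynomial ring, since their class group embeds in $\Hom(G,k^\times)$. This gives a counterpart of \cite[Thm.~5.4]{QG} in characteristic $p$, including the modular case.

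\begin{example}
The unibranch hypothesis cannot be omitted from the converse. Let $f\in k[t]$ be a cubic with three distinct roots in $k$. The domain $R=k+fk[t]$ is not Gorenstein, because its conductor has colength one in $R$ and three in $k[t]$.

An operator $\xi\in D_{R|k}$ is linear over $k(t)^q$ for some power $q$ of $p$. If $g\in fk[t]$, then both $\xi(g)$ and $t^q\xi(g)$ lie in $R$, which forces $\xi(g)\in fk[t]$. After subtracting a constant from $\xi$, we may also assume $\xi(1)\in fk[t]$. Since $k[t]=k[t]^q+fk[t]$, it follows that $\xi(k[t])\sq fk[t]$. Hence $D_{R|k}=k+fD_{k[t]|k}$. If $\xi\mapsto\xi^*$ is the usual transposition on $k[t]$, then $\xi\mapsto f\xi^*f^{-1}$ preserves this ring. So $R$ is symmetric.
\end{example}

\begin{thebibliography}{CCW}

\bibitem[And]{And} I.~M. Anderson, \emph{Introduction to the variational bicomplex}, Contemp. Math. 132 (1992), 51--73.

\bibitem[CCW]{CCW} S.~Chen, D.~A. Cox and Y.~Wang, \emph{Symbolic integration of differential forms: from Abel to Zeilberger}, arXiv:2601.00721.

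\bibitem[dJ]{dJ} A.~J. de Jong, post on dual differential operators, Stacks Project Blog, May 2021.

\bibitem[Gab]{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

\bibitem[Gie]{Gie} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 1--31.

\bibitem[Hei]{Hei} R.~C. Heitmann, \emph{Completions of local rings with an isolated singularity}, J. Algebra 163 (1994), 538--567.

\bibitem[Hue]{Hue} J.~Huebschmann, \emph{Lie--Rinehart algebras, Gerstenhaber algebras and Batalin--Vilkovisky algebras}, Ann. Inst. Fourier 48 (1998), 425--440.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem[Kno]{Kno} F.~Knop, \emph{Graded cofinite rings of differential operators}, arXiv:math/0403493.

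\bibitem[Kol]{Kol} E.~R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[KM]{KM} U.~Kr\"ahmer and M.~Mahaman, \emph{The ring of differential operators on a monomial curve is a Hopf algebroid}, arXiv:2405.08490.

\bibitem[KR]{KR} U.~Kr\"ahmer and A.~Rovi, \emph{A Lie--Rinehart algebra with no antipode}, arXiv:1308.6770.

\bibitem[Kun]{Kun} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. 98 (1976), 999--1013.

\bibitem[LY]{LY} S.~Loepp and T.~Yu, \emph{Completions of countable excellent domains and countable noncatenary domains}, arXiv:2005.06911.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[QG]{QG} E.~Quinlan-Gallego, \emph{Symmetry on rings of differential operators}, arXiv:2005.08236.

\bibitem[Sai]{Sai} M.~Saito, \emph{Induced $\mathcal D$-modules and differential complexes}, Bull. Soc. Math. France 117 (1989), 361--387.

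\bibitem[Swi]{Swi} N.~Switala, \emph{On the de Rham homology and cohomology of a complete local ring in equicharacteristic zero}, Compos. Math. 153 (2017), 2075--2146.

\bibitem[Yek]{Yek} A.~Yekutieli, \emph{Residues and differential operators on schemes}, Duke Math. J. 95 (1998), 305--341.

\end{thebibliography}

\end{document}
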